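\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rp}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\title{On the Sharp Brouwer-type Inequality for\\ Laplacian Eigenvalues of Signed Graphs}
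\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouwer's inequality and its signless analogue, both proved in 2026, bound the
sum $S_k$ of the $k$ largest Laplacian eigenvalues of a signed graph with $m$
edges by $m+\binom{k+1}{2}$, provided that all edges have the same sign.
Wang and Hou conjectured that adding $1$ suffices for arbitrary signs.
Their conjecture was refuted, which left open the correct error term.
We prove that
\[
 S_k\le m+\binom{k+1}{2}+\frac{3}{2^{7/3}}\,k^{4/3}
\]
for every signed graph and every complex unit gain graph, and that both the
exponent and the constant are best possible. For large $k$, every extremal graph
is complete apart from isolated vertices, and the optimal error term is given
exactly in terms of projection constants. We also show that the Wang--Hou bound
is valid precisely for $k\le3$. For ordinary graphs, our argument lowers the error
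in Lew's density form of Brouwer's inequality from $O(k^{3/2})$ to the optimal
order $k^{4/3}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, a graph has finitely many vertices and no loops or multiple edges.
Let $G$ be a graph on $\{1,\ldots,n\}$ with $m$ edges, and let
$\KK\in\{\R,\CC\}$. A \emph{gain graph} $\Gamma=(G,\varphi)$ over $\KK$ assigns
to each ordered pair of adjacent vertices a number $\varphi_{ij}\in\KK$, with
$|\varphi_{ij}|=1$ and $\varphi_{ji}=\overline{\varphi_{ij}}$. Gain graphs over
$\R$ are called \emph{signed graphs}. The Laplacian matrix of $\Gamma$ is
$L(\Gamma)=D(G)-A(\Gamma)$, where $D(G)$ is the degree matrix and $A(\Gamma)$ has
entries $\varphi_{ij}$ on edges and $0$ elsewhere. Its eigenvalues are
$\lambda_1(\Gamma)\ge\cdots\ge\lambda_n(\Gamma)\ge0$. For $1\le k\le n$, put
\[
 S_k(\Gamma)=\sum_{i=1}^k\lambda_i(\Gamma),\qquad
 e_k(G)=\max_{|U|=k}|E(G[U])|.
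\]

If all signs are positive, $L(\Gamma)$ is the Laplacian of $G$, and if all are
negative, it is the signless Laplacian. In both cases
\begin{equation}\label{eq:brouwer}
 S_k(\Gamma)\le m+\binom{k+1}{2}.
\end{equation}
The first case is Brouwer's conjecture, proved by Kothari and Tudose~\cite{KT}.
The second is the conjecture of Ashraf, Omidi and Tayfeh-Rezaie~\cite{AOT},
proved by Yuan and Zhang~\cite{YZ}. For arbitrary signs, Wang and Hou suggested
the following bound.

\begin{conjecture}[Wang and Hou~\cite{WH}]\label{conj:WH}
Every signed graph $\Gamma$ with $n$ vertices and $m$ edges satisfies
\begin{equation}\label{eq:WH}
 S_k(\Gamma)\le m+\binom{k+1}{2}+1,\qquad k=1,\ldots,n.
\end{equation}
\end{conjecture}

They verified~\eqref{eq:WH} for $k=2$ and for unicyclic and bicyclic signed
graphs. Bahmani~\cite{Bah} then found a counterexample, and Cooper~\cite{Coo}
showed that a random signing of $K_n$ violates~\eqref{eq:brouwer} by $\Omega(n)$
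for some $k$, with probability tending to one. Thus no additive constant repairs
the inequality, and these results leave the following question.

\begin{problem}\label{prob:main}
Find the correct error term in~\eqref{eq:brouwer} for signed graphs. That is,
determine
\[
 \Delta_\KK(k)=\sup_\Gamma\left(S_k(\Gamma)-m-\binom{k+1}{2}\right)
\]
for $\KK=\R$, where $\Gamma$ ranges over the gain graphs over $\KK$ with at least
$k$ vertices.
\end{problem}

The closest upper bounds were stated for unsigned graphs. For the Laplacian and
the signless Laplacian, Lew~\cite{Lew} proved the density bound
\begin{equation}\label{eq:lew}
 S_k\le m+e_k(G)+(4k-2)\sqrt k,
\end{equation}
which does not follow from~\eqref{eq:brouwer}. The argument of Bakshi, Basu,
Kothari and Li~\cite{BBKL} lowers its last term to $(4/3+o(1))k^{3/2}$.

We answer Problem~\ref{prob:main} over both fields. Put
\[
 \gamma=3\cdot2^{-7/3}=0.5952\ldots.
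\]

\begin{theorem}\label{thm:main}
Let $\Gamma=(G,\varphi)$ be a gain graph with $n$ vertices and $m$ edges.
For $k=1,\ldots,n$,
\begin{equation}\label{eq:main}
 S_k(\Gamma)\le m+e_k(G)+k+\frac34\bigl(k^2e_k(G)\bigr)^{1/3}
 \le m+\binom{k+1}{2}+\gamma k^{4/3}.
\end{equation}
The constant $\gamma$ is best possible, already for signed graphs:
\[
 \gamma k^{4/3}-O\bigl(k^{61/60}\bigr)\le\Delta_\R(k)\le\Delta_\CC(k)
 \le\gamma k^{4/3}.
\]
\end{theorem}

In particular, the last term of~\eqref{eq:lew} can be replaced by
$\gamma k^{4/3}+k$. Proposition~\ref{prop:ordinary} shows that the exponent $4/3$
is optimal there as well.

For a matrix $H$, write $\|H\|_1=\sum_{i,j}|H_{ij}|$. The \emph{quasimaximal
relative projection constant} (see~\cite{FS,DL}) is
\[
 \mu_\KK(r,n)=\frac1n\max\bigl\{\|H\|_1:
 H\in\KK^{n\times n},\ H=H^*=H^2,\ \tr H=r\bigr\}.
\]

\begin{theorem}\label{thm:exact}
Let $\KK\in\{\R,\CC\}$. For all sufficiently large $k$, the supremum
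$\Delta_\KK(k)$ is attained, and
\[
 \Delta_\KK(k)=\max_{r\ge1}\left((k+r)\,\mu_\KK(r,k+r)-k-\binom{r+1}{2}\right).
\]
If $(G,\varphi)$ attains it, then $G\cong K_{k+r}\sqcup tK_1$, where $t\ge0$ and
$r=(1+o(1))(k/2)^{2/3}$.
\end{theorem}

\begin{theorem}\label{thm:small}
For a given $k$, inequality~\eqref{eq:WH} holds for all signed graphs with at
least $k$ vertices if and only if $k\le3$.
\end{theorem}

The proofs start from a projection identity of Yuan and Zhang~\cite{YZ}, which we
adapt to arbitrary signs in Section~\ref{sec:prelim}. Section~\ref{sec:upper}
derives the upper bounds. Section~\ref{sec:complete} treats complete graphs, and
Section~\ref{sec:noncomplete} shows that no other graph does better when $k$ is
large. In Section~\ref{sec:conclusion} we assemble the three theorems and return
to unsigned graphs.

\section{Preliminaries}\label{sec:prelim}

The identity and all-ones matrices are denoted by $I$ and $J$, and
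$x_+=\max\{x,0\}$. A projection is always an orthogonal projection with entries
in $\KK$. A sum indexed by $ij$ runs over unordered pairs with $i\ne j$.

\subsection{The reduction to projections}

\begin{lemma}[Fan~\cite{Fan}]\label{lem:fan}
The sum of the $k$ largest eigenvalues of a Hermitian matrix
$L\in\KK^{n\times n}$ is the maximum of $\tr(PL)$ over all projections $P$ of
rank $k$.
\end{lemma}

Given a projection $P$ of rank $k$, we use the notation of~\cite{YZ}:
\[
 p_i=P_{ii},\qquad a_i=1-p_i,\qquad c_{ij}=P_{ij}\ (i\ne j),\qquad
 \tau=\sum_ip_ia_i,\qquad r_0=|\{i:p_i=1\}|.
\]
Comparing the diagonals of $P^2$ and $P$, we obtain
\begin{equation}\label{eq:row}
 0\le p_i\le1,\qquad\sum_ip_i=k,\qquad\sum_{j\ne i}|c_{ij}|^2=p_ia_i.
\end{equation}
Thus $c_{ij}=0$ whenever $p_i$ or $p_j$ belongs to $\{0,1\}$. Put
\begin{equation}\label{eq:f}
 f_{ij}=p_i+p_j-1+2|c_{ij}|=p_ip_j-a_ia_j+2|c_{ij}|,\qquad
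 \EE_G(P)=\sum_{ij\in E(G)}f_{ij}.
\end{equation}
For every gain graph $\Gamma=(G,\varphi)$,
\begin{equation}\label{eq:reduction}
 \tr(PL(\Gamma))-m
 =\sum_{ij\in E(G)}\bigl(p_i+p_j-1-2\Rp(\varphi_{ij}\overline{c_{ij}})\bigr)
 \le\EE_G(P).
\end{equation}
Equality holds if $\varphi_{ij}=-c_{ij}/|c_{ij}|$ on every edge with
$c_{ij}\ne0$. By Lemma~\ref{lem:fan}, the maximum of $S_k(\Gamma)-m$ over the
gains on $G$ is therefore the maximum of $\EE_G(P)$ over $P$.

\subsection{A one-parameter identity}

Fix a real number $s>0$. For a pair with $a_ia_j>0$, define
\[
 \omega_{ij}=(1+s)\bigl(a_i^{-1}+a_j^{-1}-1\bigr)
 =(1+s)\frac{1-p_ip_j}{a_ia_j}>0,
\]
and
\[
 \MM_{ij}=\omega_{ij}\bigl(|c_{ij}|-\omega_{ij}^{-1}\bigr)^2,\qquad
 \NN_{ij}=\omega_{ij}|c_{ij}|^2.
\]
If $a_ia_j=0$, let $\MM_{ij}=\NN_{ij}=0$. All these quantities are nonnegative.
For $p,q\in[0,1)$, let
\begin{equation}\label{eq:g}
 g_s(p,q)=(1-p)(1-q)\left(\frac1{(1+s)(1-pq)}-1\right),
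\end{equation}
and let $g_s(p,q)=0$ if $p=1$ or $q=1$.

\begin{lemma}\label{lem:identity}
For every graph $G$ and every projection $P$ of rank $k$,
\begin{equation}\label{eq:identity}
 \begin{split}
 \EE_G(P)={}&(1+s)\Bigl(k-r_0-\frac\tau2\Bigr)
 +\sum_{ij\in E(G)}\bigl(p_ip_j+g_s(p_i,p_j)\bigr)\\
 &-\sum_{ij\in E(G)}\MM_{ij}-\sum_{ij\notin E(G)}\NN_{ij}.
 \end{split}
\end{equation}
\end{lemma}
\begin{proof}
If $a_ia_j>0$, then $\MM_{ij}=\NN_{ij}-2|c_{ij}|+\omega_{ij}^{-1}$ and
$\omega_{ij}^{-1}-a_ia_j=g_s(p_i,p_j)$. Hence
\begin{equation}\label{eq:pair}
 f_{ij}=\NN_{ij}-\MM_{ij}+p_ip_j+g_s(p_i,p_j).
\end{equation}
If $a_ia_j=0$, then $c_{ij}=0$, and both sides of~\eqref{eq:pair} equal $p_ip_j$.
Next, \eqref{eq:row} gives
\[
 \frac1{1+s}\sum_{ij}\NN_{ij}
 =\sum_{i:a_i>0}\frac1{a_i}\sum_{j\ne i}|c_{ij}|^2-\sum_{ij}|c_{ij}|^2
 =k-r_0-\frac\tau2.
\]
Summing~\eqref{eq:pair} over the edges and inserting this value
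proves~\eqref{eq:identity}.
\end{proof}

\subsection{Upper bounds for the pairwise terms}

The first sum in~\eqref{eq:identity} involves only the diagonal of $P$.
We estimate it in two steps.

\begin{lemma}\label{lem:scalar}
For all $p,q\in[0,1]$ and $s>0$,
\[
 g_s(p,q)\le\frac{pq}{16s(1+s)},\qquad g_{1/6}(p,q)\le\frac{10}{63}\,pq.
\]
\end{lemma}
\begin{proof}
We may assume that $g_s(p,q)>0$. Then $p,q<1$ and the last factor
in~\eqref{eq:g} is positive, which forces $pq>0$. Write $\sqrt{pq}=1/(1+u)$ with
$u>0$. Since $p+q\ge2\sqrt{pq}$,
\[
 (1-p)(1-q)\le(1-\sqrt{pq})^2=u^2pq,\qquad
 \frac1{1-pq}=1+\frac1{u(2+u)}.
\]
Substitution in~\eqref{eq:g} gives
\begin{equation}\label{eq:one-variable}
 g_s(p,q)\le\frac{pq}{1+s}\left(\frac u{2+u}-su^2\right).
\end{equation}
The bracket is at most $u/2-su^2\le1/(16s)$, which proves the first bound.
For the second, note that $(1+2u)(2+u)-9u=2(u-1)^2\ge0$. For $s=1/6$ the bracket
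is thus at most
\[
 \frac{1+2u}{9}-\frac{u^2}{6}=\frac5{27}-\frac16\Bigl(u-\frac23\Bigr)^2
 \le\frac5{27},
\]
and $\frac67\cdot\frac5{27}=\frac{10}{63}$.
\end{proof}

The second step is an instance of the pipage rounding of Ageev and
Sviridenko~\cite{AS}.

\begin{lemma}\label{lem:rounding}
For every graph $G$ and every projection $P$ of rank $k$,
\[
 \sum_{ij\in E(G)}p_ip_j\le e_k(G)+\frac\tau2.
\]
\end{lemma}
\begin{proof}
On the polytope $\{x\in[0,1]^n:\sum_ix_i=k\}$, consider
\[
 F(x)=\sum_{ij\in E(G)}x_ix_j-\frac12\sum_ix_i(1-x_i).
\]
Since $k$ is an integer, a point with a fractional coordinate has at least two,
say $x_i$ and $x_j$. Replace them by $x_i+t$ and $x_j-t$. Then $F$ becomes a
polynomial of degree at most two in $t$. The coefficient of $t^2$ is $0$ if
$ij\in E(G)$ and $1$ otherwise, so this polynomial is convex. We can therefore
move to an endpoint of the admissible interval without decreasing $F$, and this
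reduces the number of fractional coordinates. Starting from $(p_1,\ldots,p_n)$,
we reach the indicator vector of a $k$-set $U$, where
$F=|E(G[U])|\le e_k(G)$.
\end{proof}

\section{The bound for arbitrary graphs}\label{sec:upper}

Here we combine the preceding lemmas and then choose the parameter $s$.

\begin{proposition}\label{prop:master}
Let $0<\eta\le s$, and suppose that $g_s(p,q)\le\eta pq$ on $[0,1]^2$.
Then every gain graph $\Gamma=(G,\varphi)$ satisfies
\[
 S_k(\Gamma)\le m+(1+s)k+(1+\eta)e_k(G),\qquad k=1,\ldots,n.
\]
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:identity} and~\ref{lem:rounding} give, for every $P$ of rank $k$,
\[
 \EE_G(P)\le(1+s)\Bigl(k-\frac\tau2\Bigr)+(1+\eta)\Bigl(e_k(G)+\frac\tau2\Bigr).
\]
The coefficient of $\tau$ is $(\eta-s)/2\le0$. Now use~\eqref{eq:reduction} and
Lemma~\ref{lem:fan}.
\end{proof}

\begin{theorem}\label{thm:upper}
Both inequalities in~\eqref{eq:main} hold for every gain graph and every
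$1\le k\le n$.
\end{theorem}
\begin{proof}
Write $e=e_k(G)$. The second inequality follows from $e\le\binom k2\le k^2/2$
and $\frac34\cdot2^{-1/3}=\gamma$. For the first, we distinguish three cases.

\medskip\noindent\textbf{Case 1.} $k=1$. We may assume $m\ge1$. We have
$L(\Gamma)=BB^*$, where the column of $B$ indexed by an edge $ij$, $i<j$, has
entries $1$ and $-\varphi_{ji}$ in rows $i$ and $j$ and zeros elsewhere.
The $m\times m$ matrix $B^*B$ has diagonal entries $2$, and its other entries have
modulus at most $1$. Hence $\lambda_1(\Gamma)\le m+1$.

\medskip\noindent\textbf{Case 2.} $k\ge2$ and $m<\lfloor k/2\rfloor$. Some
$k$-set contains all the edges. So $e=m$ and $S_k(\Gamma)\le\tr L(\Gamma)=m+e$.

\medskip\noindent\textbf{Case 3.} $k\ge2$ and $m\ge\lfloor k/2\rfloor$. Then
$e\ge\lfloor k/2\rfloor\ge k/3$. Choose
\[
 s=\frac12\Bigl(\frac ek\Bigr)^{1/3}>\frac14,\qquad
 \eta=\frac1{16s(1+s)}<\frac15.
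\]
By Lemma~\ref{lem:scalar} and Proposition~\ref{prop:master},
\[
 S_k(\Gamma)-m-e-k\le sk+\frac e{16s^2}
 =\frac12(k^2e)^{1/3}+\frac14(k^2e)^{1/3}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:three}
If $k\le3$, then $\Delta_\CC(k)\le41/42$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:scalar}, Proposition~\ref{prop:master} applies with $s=1/6$ and
$\eta=10/63<s$. Since $e_k(G)\le\binom k2$, it gives
\[
 \Delta_\CC(k)\le\frac k6+\frac{10}{63}\binom k2\le\frac12+\frac{10}{21}
 =\frac{41}{42}.\qedhere
\]
\end{proof}

\section{The excess for complete graphs}\label{sec:complete}

We now express the error term for complete graphs through projection constants,
and show that it matches the upper bound asymptotically.

\subsection{Projection constants}

Let $P$ be a projection of rank $k$ and order $n=k+r$, and let $H=I-P$. Then $H$
is a projection of rank $r$ with diagonal entries $a_i$, and $|H_{ij}|=|c_{ij}|$
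for $i\ne j$. Since $f_{ij}=1-a_i-a_j+2|H_{ij}|$,
\begin{equation}\label{eq:complete}
 \EE_{K_n}(P)=\binom n2-nr+\|H\|_1
 =\binom{k+1}{2}+\|H\|_1-k-\binom{r+1}{2}.
\end{equation}
For integers $k\ge0$, define
\begin{equation}\label{eq:delta0}
 \Delta^\circ_\KK(k)=\max_{r\ge1}
 \left((k+r)\,\mu_\KK(r,k+r)-k-\binom{r+1}{2}\right).
\end{equation}
The maximum exists, because $\sum_{i,j}|H_{ij}|^2=r$ and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:mu-upper}
 \mu_\KK(r,n)\le\sqrt r.
\end{equation}
The choice $r=1$, $H=J/n$ shows that $\Delta^\circ_\KK(k)\ge0$. So~\eqref{eq:complete} implies
\begin{equation}\label{eq:complete-max}
 \EE_{K_n}(P)\le\binom{k+1}{2}+\Delta^\circ_\KK(k)
\end{equation}
for every $n\ge k$, including $n=k$, with equality for some $n$ and $P$.
By the equality case of~\eqref{eq:reduction}, $\Delta^\circ_\KK(k)$ is the largest
value of $S_k(\Gamma)-m-\binom{k+1}{2}$ among complete gain graphs, for every
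$k\ge1$. In particular,
\begin{equation}\label{eq:chain}
 \Delta^\circ_\R(k)\le\Delta^\circ_\KK(k)\le\Delta_\KK(k).
\end{equation}

\subsection{A construction from affine planes}

We need real projections for which~\eqref{eq:mu-upper} is almost tight. We follow
the construction of mutually unbiased bases by Wocjan and Beth~\cite{WB}, with a
nearly flat matrix of Paley type in place of a Hadamard matrix.

\begin{lemma}\label{lem:frame}
Let $q$ be an odd prime, and let $b,n$ be integers with $3\le b\le3q$ and
$n\ge bq^2$. There is a real projection $H$ of order $n$ and rank $q^2$ with
\[
 \|H\|_1\ge(b-3)\,q\,(q-1)^2.
\]
\end{lemma}
\begin{proof}
Let $\chi$ be the quadratic character of $\FF_q$, and let
$Q=(\chi(z-x))_{z,x\in\FF_q}$. The classical relations $QJ=0$ and
$QQ^{\mathsf T}=qI-J$ show that $O=Q/\sqrt q+J/q$ is orthogonal. Each column of
$Q$ has one zero and equally many entries $1$ and $-1$. Hence
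\begin{equation}\label{eq:flat}
 \sum_z|O_{zx}|=\frac{q-1}{\sqrt q}+\frac1q\qquad(x\in\FF_q).
\end{equation}

Let $\mathbf e_{(x,y)}$, $x,y\in\FF_q$, be the standard basis of $\R^{q^2}$.
For $\alpha,\beta,z\in\FF_q$, put
\[
 v_{\alpha,\beta,z}=\sum_{x\in\FF_q}O_{zx}\,\mathbf e_{(x,\alpha x+\beta)}.
\]
The lines of slope $\alpha$ partition $\FF_q^2$, so
$\mathcal B_\alpha=\{v_{\alpha,\beta,z}\}_{\beta,z}$ is an orthonormal basis.
If $\alpha\ne\alpha'$, the supporting lines of $v_{\alpha,\beta,z}$ and
$v_{\alpha',\beta',z'}$ meet in a single point $(x,y)$, and the inner product of
the two vectors is $O_{zx}O_{z'x}$. Summing over $z,z'$ by~\eqref{eq:flat}, and
then over $\beta,\beta'$, gives
\begin{equation}\label{eq:two-bases}
 \sum_{v\in\mathcal B_\alpha}\sum_{v'\in\mathcal B_{\alpha'}}
 |\langle v,v'\rangle|\ge q^2\cdot\frac{(q-1)^2}{q}=q(q-1)^2.
\end{equation}

Choose a list of $b$ slopes in which no slope occurs more than three times.
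Let $V$ be the $q^2\times n$ matrix whose columns are the vectors of the
corresponding $b$ bases, followed by $n-bq^2$ zero columns. Then
$VV^{\mathsf T}=bI$, so $H=V^{\mathsf T}V/b$ is a projection of rank $q^2$.
At least $b(b-3)$ ordered pairs from the list have distinct slopes,
and~\eqref{eq:two-bases} gives the stated bound.
\end{proof}

\begin{proposition}\label{prop:lower}
As $k\to\infty$,
\[
 \Delta^\circ_\R(k)\ge\gamma k^{4/3}-O\bigl(k^{61/60}\bigr).
\]
Over either field, every $r$ attaining the maximum in~\eqref{eq:delta0} satisfies
$r=(1+o(1))(k/2)^{2/3}$.
\end{proposition}
\begin{proof}
Let $q_0=(k/2)^{1/3}$, and let $q$ be the least prime with $q\ge q_0$.
Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime
for all large $x$. Therefore $q-q_0=O(q_0^{0.525})$. Put
\[
 r=q^2,\qquad n=k+r,\qquad b=\lfloor n/r\rfloor.
\]
For large $k$ we have $3\le k/q^2\le b\le2q+1\le3q$. Lemma~\ref{lem:frame} gives
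\[
 n\,\mu_\R(r,n)\ge\Bigl(\frac k{q^2}-3\Bigr)(q^3-2q^2)\ge kq-2k-3q^3.
\]
Since $q^3=O(k)$, it follows that $\Delta^\circ_\R(k)\ge kq-q^4/2-O(k)$.
At $x=q_0$, the function $kx-x^4/2$ has value $\gamma k^{4/3}$ and derivative
zero. Its second derivative is $-6x^2$. Thus
\[
 kq-\frac{q^4}2\ge\gamma k^{4/3}-3q^2(q-q_0)^2=\gamma k^{4/3}-O\bigl(q_0^{3.05}\bigr),
\]
which proves the first assertion.

Now let $r$ be a maximizer in~\eqref{eq:delta0}. By~\eqref{eq:mu-upper},
\eqref{eq:chain} and the first assertion,
\[
 (k+r)\sqrt r-\frac{r^2}2\ge(\gamma-o(1))k^{4/3}.
\]
The left side is then positive, so $r^{3/2}\le2(k+r)$ and $r=O(k^{2/3})$.
Writing $r=\rho k^{2/3}$, we obtain $\sqrt\rho-\rho^2/2\ge\gamma-o(1)$.
The function $\sqrt\rho-\rho^2/2$ is strictly concave and takes its maximum
$\gamma$ at $\rho=2^{-2/3}$. Hence $\rho\to2^{-2/3}$.
\end{proof}

\subsection{Small ranks}

The falsity of Conjecture~\ref{conj:WH} is due to Bahmani~\cite{Bah}.
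We include an explicit family only so that every $k\ge4$ is covered.

\begin{proposition}\label{prop:four}
For every $k\ge4$, we have $\Delta_\R(k)>1$.
\end{proposition}
\begin{proof}
Let $n=k+3$ and $j=n-5\ge2$. Sign $K_n$ so that the negative edges form a
$5$-cycle, and let $M=A(\Gamma)+I$. Then $L(\Gamma)=nI-M$. On the vectors that are
supported on the cycle and have coordinate sum zero, $M$ acts as $-2A(C_5)$.
This gives the eigenvalue $1+\sqrt5$ twice. On the vectors that are constant on
the cycle and on its complement, $M$ acts as
$\left(\begin{smallmatrix}1&j\\5&j\end{smallmatrix}\right)$. The larger eigenvalue
$\theta$ of this matrix satisfies $(\theta-1)(\theta-j)=5j$. Since
$\frac83(j+\frac53)<5j$ for $j\ge2$, we have $\theta>j+8/3$.

Subtracting the three corresponding Laplacian eigenvalues from
$\tr L(\Gamma)=2m$, we get
\begin{align*}
 S_k(\Gamma)-m-\binom{k+1}{2}
 &\ge\binom n2-3n-\binom{k+1}{2}+2(1+\sqrt5)+\theta\\
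 &=2\sqrt5-6+\theta-j>2\sqrt5-\frac{10}3>1.\qedhere
\end{align*}
\end{proof}

\section{The excess for non-complete graphs}\label{sec:noncomplete}

This section compares an arbitrary graph with complete graphs. Given $P$, we
delete the vertices whose diagonal entry is at most $1/2$ or very close to $1$.
Beyond their share of $\binom{k+1}{2}$, these vertices contribute $O(k^{1/4})$ per
unit of trace. In a complete graph, a unit of trace contributes at least a
constant times $k^{1/3}$.

Fix $\KK$ and write $\Delta^\circ=\Delta^\circ_\KK$. Let
$\Psi:[0,\infty)\to\R$ be the function that is linear between consecutive integers
and satisfies
\[
 \Psi(j)=\binom{j+1}{2}+\Delta^\circ(j),\qquad j=0,1,2,\ldots.
\]

\subsection{Auxiliary estimates}

\begin{lemma}\label{lem:block}
For every projection $P$ and every vertex set $U$,
\[
 \sum_{ij\subseteq U}f_{ij}\le\Psi\Bigl(\sum_{i\in U}p_i\Bigr).
\]
\end{lemma}
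\begin{proof}
We may assume $U\ne\emptyset$. Let $X$ be the principal submatrix of $P$ on $U$,
and let $x=\tr X$. Since $0\preceq X\preceq I$, the vector of eigenvalues of $X$
lies in the polytope
\[
 \Bigl\{y\in[0,1]^{|U|}:\lfloor x\rfloor\le\sum_iy_i\le\lceil x\rceil\Bigr\},
\]
all of whose vertices are zero--one vectors. Diagonalizing $X$, we see that it is
a convex combination of projections of ranks $\lfloor x\rfloor$ and
$\lceil x\rceil$, with mean rank $x$. The function
\[
 X\longmapsto\sum_{ij\subseteq U}\bigl(X_{ii}+X_{jj}-1+2|X_{ij}|\bigr)
\]
is convex. By~\eqref{eq:complete-max}, its value at a projection of rank $\ell$ is
at most $\Psi(\ell)$. The lemma follows because $\Psi$ is linear on
$[\lfloor x\rfloor,\lceil x\rceil]$.
\end{proof}

\begin{lemma}\label{lem:growth}
For all sufficiently large integers $k$ and all real $w\in[0,k]$,
\[
 \Psi(k)-\Psi(k-w)\ge kw-\frac{w^2}2+\frac{k^{1/3}}{10}\,w.
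\]
\end{lemma}
\begin{proof}
Let $j\ge0$, and let $H$ be a projection of rank $r$ and order $n=j+r$ that
attains $\Delta^\circ(j)$. Thus
\begin{equation}\label{eq:optimalH}
 \|H\|_1=\Delta^\circ(j)+j+\binom{r+1}{2}.
\end{equation}
Choose an index $v$ with $\sigma:=\sum_l|H_{vl}|\ge\|H\|_1/n$. Let
$T:\KK^n\to\KK^{n+1}$ be the isometry that sends $\mathbf e_v$ to
$(\mathbf e_v+\mathbf e_{n+1})/\sqrt2$ and fixes the other basis vectors.
Then $THT^*$ is a projection of rank $r$ and order $n+1$, and
\[
 \|THT^*\|_1=\|H\|_1+2(\sqrt2-1)(\sigma-H_{vv})+H_{vv}\ge\|H\|_1+\frac45\sigma.
\]
Consequently,
\[
 \Delta^\circ(j+1)-\Delta^\circ(j)\ge\frac45\cdot\frac{\|H\|_1}{n}-1.
\]

For large $j$, Proposition~\ref{prop:lower} gives
$\Delta^\circ(j)\ge j^{4/3}/2$. By~\eqref{eq:optimalH}, the ratio $\|H\|_1/n$ is
then at least $j^{1/3}/4$ if $r\le j$, and at least $r/4\ge j^{1/3}/4$ if $r>j$.
So there is a constant $C$ such that
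\[
 \Delta^\circ(j+1)-\Delta^\circ(j)\ge\frac{j^{1/3}}5-C\qquad\text{for all }j\ge0.
\]
The right side increases with $j$. Hence, for large $k$ and every integer
$0\le j<k$,
\begin{equation}\label{eq:slope}
 \frac{\Delta^\circ(k)-\Delta^\circ(j)}{k-j}
 \ge\frac1k\sum_{i=0}^{k-1}\Bigl(\frac{i^{1/3}}5-C\Bigr)
 =\Bigl(\frac3{20}-o(1)\Bigr)k^{1/3}\ge\frac{k^{1/3}}{10}.
\end{equation}

Write $\Psi$ as the sum of the piecewise linear interpolants of
$\Delta^\circ(j)$ and $\binom{j+1}{2}$. By~\eqref{eq:slope}, the first increases
by at least $k^{1/3}w/10$ between $k-w$ and $k$. The second has slope
$\lceil x\rceil\ge x$ at every non-integer $x$, so it increases by at least
$\int_{k-w}^kx\,dx=kw-w^2/2$.
\end{proof}

\subsection{The comparison with complete graphs}

Let $k>64$ and $\varepsilon=4/\sqrt k<1/2$. For a projection $P$ of rank $k$,
partition the vertices into
\[
 Y=\{i:a_i\ge1/2\},\qquad U=\{i:\varepsilon\le a_i<1/2\},\qquad
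 Z=\{i:a_i<\varepsilon\},
\]
and put $w=\sum_{i\in Y\cup Z}p_i$.

\begin{proposition}\label{prop:comparison}
For all sufficiently large $k$, every projection $P$ of rank $k$, of any order,
satisfies
\[
 \sum_{ij}(f_{ij})_+\le\Psi(k)-w.
\]
\end{proposition}
\begin{proof}
If $i,j\in U$, then $p_i+p_j>1$ and so $f_{ij}>0$. By Lemma~\ref{lem:block}, the
pairs inside $U$ contribute at most $\Psi(k-w)$. For the other pairs, write
\[
 (f_{ij})_+=p_ip_j+h_{ij},\qquad
 h_{ij}=\max\bigl\{2|c_{ij}|-a_ia_j,\ -p_ip_j\bigr\}.
\]
The products $p_ip_j$ over these pairs add up to at most
$w(k-w)+w^2/2=kw-w^2/2$. To estimate the remaining terms, we use
\begin{equation}\label{eq:h}
 h_{ij}\le2|c_{ij}|,\qquad
 h_{ij}\le\frac{|c_{ij}|^2}{a_ia_j}\quad\text{if }a_ia_j>0.
\end{equation}
Together with~\eqref{eq:row}, these bounds give
\begin{equation}\label{eq:toY}
 \sum_{j\in Y\setminus\{i\}}(h_{ij})_+\le2p_i\qquad\text{for every vertex }i.
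\end{equation}
Indeed, every term vanishes if $a_i=0$, and otherwise the sum is at most
$2a_i^{-1}\sum_{j\ne i}|c_{ij}|^2$. There are three types of pairs.

\medskip\noindent\textbf{Type 1.} One end lies in $Y$ and the other in $Y\cup Z$.
By~\eqref{eq:toY}, the terms $h_{ij}$ of these pairs sum to at most $2w$.

\medskip\noindent\textbf{Type 2.} One end lies in $Z$ and the other in $U\cup Z$.
Every vertex of $U\cup Z$ has $p_i>1/2$. Hence $|U\cup Z|\le2k$ and $|Z|\le2w$.
For $i\in Z$, the Cauchy--Schwarz inequality and~\eqref{eq:row} give
\[
 \sum_{j\in(U\cup Z)\setminus\{i\}}2|c_{ij}|\le2\sqrt{2k\varepsilon}<6k^{1/4}.
\]
These pairs therefore contribute at most $12k^{1/4}w$.

\medskip\noindent\textbf{Type 3.} One end lies in $U$ and the other in $Y$.
If $|U|<k/2$, then $k-w\le|U|<k/2$, and~\eqref{eq:toY} bounds the contribution by
$2(k-w)\le2w$. Suppose that $|U|\ge k/2$. For $i\in U$ and $j\in Y$, we have
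$a_ia_j\ge\varepsilon/2$, $p_ip_j\ge p_j/2$ and $p_j\le1/2$. Since
$2|c_{ij}|\le4|c_{ij}|^2/\varepsilon+\varepsilon/4$,
\[
 h_{ij}\le\frac{4|c_{ij}|^2}{\varepsilon}
 -\min\Bigl\{\frac\varepsilon4,\frac{p_j}2\Bigr\}
 \le\frac{4|c_{ij}|^2}{\varepsilon}-\frac{\varepsilon p_j}2.
\]
By~\eqref{eq:row}, the sum over $i\in U$ is at most
$p_j(4/\varepsilon-k\varepsilon/4)=0$. In both cases, the pairs of this type
contribute at most $2w$.

\medskip
Adding all contributions and applying Lemma~\ref{lem:growth}, we obtain
\begin{align*}
 \sum_{ij}(f_{ij})_+
 &\le\Psi(k-w)+kw-\frac{w^2}2+\bigl(4+12k^{1/4}\bigr)w\\
 &\le\Psi(k)-\Bigl(\frac{k^{1/3}}{10}-4-12k^{1/4}\Bigr)w.
\end{align*}
The last bracket is at least $1$ when $k$ is large.
\end{proof}

\section{Conclusions and remarks}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} gives~\eqref{eq:main}, and hence
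$\Delta_\R(k)\le\Delta_\CC(k)\le\gamma k^{4/3}$. The lower bound follows from
Proposition~\ref{prop:lower} and~\eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $k$ be large, let $\Gamma=(G,\varphi)$ be a gain graph over $\KK$, and let $P$
be a maximizing projection in Lemma~\ref{lem:fan}. By~\eqref{eq:reduction} and
Proposition~\ref{prop:comparison},
\begin{equation}\label{eq:final}
 S_k(\Gamma)-m\le\EE_G(P)\le\sum_{ij}(f_{ij})_+
 \le\binom{k+1}{2}+\Delta^\circ_\KK(k)-w.
\end{equation}
With~\eqref{eq:chain}, this proves $\Delta_\KK(k)=\Delta^\circ_\KK(k)$, and a
complete gain graph attains this value.

Suppose that $\Gamma$ attains it. Then $w=0$, and equality holds
throughout~\eqref{eq:final}. Thus $G$ contains every pair with $f_{ij}>0$ and no
pair with $f_{ij}<0$. Since $w=0$, the set $Z$ is empty and $p_j=0$ for all
$j\in Y$. For $j\in Y$ and $i\ne j$, we then have $c_{ij}=0$ and $f_{ij}=-a_i<0$,
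so $j$ is isolated. All pairs inside $U$ have $f_{ij}>0$, so $U$ is a clique.
The restriction of $P$ to $U$ is a projection of rank $k$, and
$r=|U|-k=\sum_{i\in U}a_i$ is positive. By~\eqref{eq:complete}, this $r$ attains
the maximum in~\eqref{eq:delta0}. Proposition~\ref{prop:lower} gives its
asymptotic value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Combine Corollary~\ref{cor:three} and Proposition~\ref{prop:four}.
\end{proof}

Unsigned graphs satisfy~\eqref{eq:brouwer} with no error term. Once $\binom k2$
is replaced by $e_k(G)$, however, they too need a term of order $k^{4/3}$.

\begin{proposition}\label{prop:ordinary}
For infinitely many integers $\ell$, there is a graph $G$ whose $\ell$ largest
Laplacian eigenvalues have sum at least
\[
 |E(G)|+e_\ell(G)+\bigl(2^{-4/3}\gamma-o(1)\bigr)\ell^{4/3}.
\]
The same statement holds for the signless Laplacian.
\end{proposition}
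\begin{proof}
Let $\Gamma=(K_n,\varphi)$ be a signed graph attaining $\Delta^\circ_\R(k)$, where
$n=k+r$ and $r$ is a maximizer in~\eqref{eq:delta0}. Then $r=O(k^{2/3})$ by
Proposition~\ref{prop:lower}. Let $G$ be the double cover of $\Gamma$. Its vertices
are the pairs $(i,\xi)$ with $\xi=\pm1$, and $(i,\xi)$ is adjacent to
$(j,\xi\varphi_{ij})$ for all $j\ne i$. This graph is $(n-1)$-regular and has
$n(n-1)$ edges. Its Laplacian acts as $L(K_n)$ on the functions that are even in
$\xi$, and as $L(\Gamma)$ on the odd ones.

Put $\ell=n+k=2n-r$, and let $S$ be the sum of the $\ell$ largest Laplacian
eigenvalues of $G$. The even part has trace $n(n-1)=|E(G)|$. Taking all its
eigenvalues together with the $k$ largest of the odd part gives
\[
 S-|E(G)|\ge S_k(\Gamma)=\binom n2+\binom{k+1}{2}+\Delta^\circ_\R(k).
\]
Any $r$ vertices of $G$ meet at least $r(n-1)-\binom r2=\binom n2-\binom k2$
edges. Hence $e_\ell(G)\le\binom n2+\binom k2$, and
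\[
 S-|E(G)|-e_\ell(G)\ge\Delta^\circ_\R(k)+k\ge(\gamma-o(1))k^{4/3}.
\]
Since $\ell=(2+o(1))k$, the assertion follows. For the signless Laplacian, use the
double cover of $(K_n,-\varphi)$. The odd part is again $L(\Gamma)$, and the even
part again has trace $n(n-1)$.
\end{proof}

Hence the optimal error term in~\eqref{eq:lew} has exponent exactly $4/3$.
We have not determined its best constant for unsigned graphs, which lies between
$2^{-4/3}\gamma$ and $\gamma$. We also do not know whether the formula in
Theorem~\ref{thm:exact} holds for every $k$.

\begin{remark}
The use of Fan's principle, with the positive parts of the edge terms summed over
all pairs, follows Kothari and Tudose~\cite{KT}. The weights
$a_i^{-1}+a_j^{-1}-1$, and their exact summation by means of~\eqref{eq:row}, are
the idea of Yuan and Zhang~\cite[Section~2.2]{YZ}. Their square is centered at
$c_{ij}=a_ia_j$. This leaves a linear term $2p_ip_jc_{ij}$, which can be summed
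because all edges carry the same sign. In Lemma~\ref{lem:identity}, the weights are
scaled by $1+s$ and the center is moved so that the linear term disappears.
The identity then no longer depends on the signs. The cost is
$sk+e_k(G)/(16s^2)$, and balancing these two terms produces both the exponent
$4/3$ and the constant $\gamma$.

Projection constants have appeared before in extremal problems on adjacency and
Seidel eigenvalues; see Basso~\cite{Bas} and Sivashankar, Tang and
Wakhare~\cite{STW}. Formula~\eqref{eq:complete} is the Laplacian form of that
connection for complete graphs. The new part of Theorem~\ref{thm:exact} is the
reduction from arbitrary graphs, of unbounded order, to complete ones.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
A.~A. Ageev and M.~I. Sviridenko,
Pipage rounding: a new method of constructing algorithms with proven performance
guarantee, \emph{J. Comb. Optim.} 8 (2004), 307--328.

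\bibitem{AOT}
F.~Ashraf, G.~R. Omidi and B.~Tayfeh-Rezaie,
On the sum of signless Laplacian eigenvalues of a graph,
\emph{Linear Algebra Appl.} 438 (2013), 4539--4546.

\bibitem{Bah}
A.~Bahmani,
A counterexample to a conjecture of Wang and Hou on signed graphs,
arXiv:1809.08594, 2018.

\bibitem{BHP}
R.~C. Baker, G.~Harman and J.~Pintz,
The difference between consecutive primes, II,
\emph{Proc. London Math. Soc.} (3) 83 (2001), 532--562.

\bibitem{BBKL}
A.~Bakshi, A.~Basu, P.~Kothari and A.~Li,
Sharp bounds on the eigenvalues of Kikuchi graphs and applications to Quantum Max
Cut, arXiv:2605.14994, 2026.

\bibitem{Bas}
G.~Basso,
Computation of maximal projection constants,
\emph{J. Funct. Anal.} 277 (2019), 3560--3585.

\bibitem{Coo}
J.~N. Cooper,
Constraints on Brouwer's Laplacian spectrum conjecture,
\emph{Linear Algebra Appl.} 615 (2021), 11--27.

\bibitem{DL}
B.~Der\k{e}gowska and B.~Lewandowska,
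A simple proof of the Gr\"unbaum conjecture,
arXiv:2206.09454, 2022.

\bibitem{Fan}
K.~Fan,
On a theorem of Weyl concerning eigenvalues of linear transformations I,
\emph{Proc. Natl. Acad. Sci. USA} 35 (1949), 652--655.

\bibitem{FS}
S.~Foucart and L.~Skrzypek,
On maximal relative projection constants,
\emph{J. Math. Anal. Appl.} 447 (2017), 309--328.

\bibitem{KT}
P.~K. Kothari and S.~Tudose,
On Brouwer's Laplacian conjecture,
arXiv:2606.12197, 2026.

\bibitem{Lew}
A.~Lew,
An approximate version of Brouwer's Laplacian conjecture,
arXiv:2601.17575, 2026.

\bibitem{STW}
V.~Sivashankar, Q.~Tang and T.~Wakhare,
Graph eigenvalues and projection constants,
arXiv:2608.02429, 2026.

\bibitem{WH}
D.~Wang and Y.~Hou,
On the sum of Laplacian eigenvalues of a signed graph,
\emph{Linear Algebra Appl.} 555 (2018), 39--52.

\bibitem{WB}
P.~Wocjan and T.~Beth,
New construction of mutually unbiased bases in square dimensions,
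\emph{Quantum Inf. Comput.} 5 (2005), 93--101.

\bibitem{YZ}
R.~Yuan and X.-D. Zhang,
On the Brouwer-type conjecture for signless Laplacian eigenvalues of graphs,
arXiv:2609.31355, 2026.

\end{thebibliography}

\end{document}
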